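\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\phb}{\bar{\varphi}}
\newcommand{\qlm}{Q_{\lambda,\mu}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\w}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\begin{center}
{\Large\bf A Vandermonde proof of the eigenbasis theorem\\[1mm]
for the Homfly skein of the annulus}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
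Hadji and Morton attached a determinant $\qlm$ to each pair of partitions.
They proved that these determinants are eigenvectors of the two meridian
maps on the full Homfly skein $\CC$ of the annulus, and that they form a
basis.

We give a shorter proof. The eigenvector equations all follow from one
observation: the monomials of a Vandermonde determinant share the same set
of exponents. We apply it with one variable for each row of $\qlm$ and one
more for an arc winding round the annulus. Leading terms then show that the
$\qlm$ are a basis over the coefficient ring of the skein, without any
prior knowledge of the spectrum of the meridian maps.
\end{abstract}

\section*{Introduction}

The patterns used to form Homfly satellite invariants of knots make up a
commutative algebra $\CC$, the skein of the annulus, which Turaev
\cite{Turaev} identified as a polynomial ring. Encircling a pattern by a
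loop, with one orientation or the other, defines the meridian maps $\ph$
and $\phb$ of $\CC$.

When all strings run the same way, Kawagoe \cite{Kawagoe} and Lukac
\cite{Lukac} showed that these maps are diagonalised by the Jacobi--Trudi
determinants in the closures $h_n$ of the Hecke algebra symmetrisers.
Morton and Hadji found the spectrum on the whole of $\CC$ in \cite{MH02}.
The main theorem of their sequel \cite{HM} supplies the eigenbasis. It
consists of determinants $\qlm$ in the $h_n$ and their reverses $h_n^*$, of
the kind used by Koike \cite{Koike} for rational characters of $GL(N)$.
The later work known to us, such as the description of the torus skein
action in \cite{MS}, quotes this theorem rather than reproving it.

The proof in \cite{HM} extends Lukac's method. The eigenvector equation
comes from a chain of determinant identities, involving column operations,
a telescoping sum and a double cofactor expansion. A second argument shows
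that $\qlm\ne0$, by evaluating on the unknot, setting $v=-s^N$ and applying
the hook--content formula. Completeness is then taken from \cite{MH02}.

Here the determinant identities are replaced by a single polynomial
identity, equation (\ref{vdm}) below, which we multiply by a generating
series and close up in the annulus. A count of degrees replaces both the
unknot evaluation and the appeal to \cite{MH02}. The only result quoted,
beyond elementary properties of braids, is Turaev's theorem, and it plays
no part in the eigenvector equation.

The skein-theoretic input is not new. It comes from Morton \cite{Murphy}
and Lukac \cite{Lukac}, and is also the starting point of \cite{HM}, as is
the idea of cutting the meridian open to an arc. The generating series for
that arc appears in \cite{Murphy}. Reading a Jacobi--Trudi determinant as a
coefficient in a Vandermonde product is classical \cite[I.3]{Macdonald},
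and the effect of $q$-shifts on the Vandermonde determinant is familiar
from Macdonald's operators \cite[VI.3]{Macdonald}. What we add is the use
of the arc as an extra Vandermonde variable.

Section 1 sets out the known skein facts, with proofs. Section 2 contains
the new calculation. In section 3 we read off the eigenvectors and their
eigenvalues, and show that they form a basis.

\section{The skein setting}

Let $\La$ be the ring $\mathbf{Z}[v^{\pm1},s^{\pm1}]$ with $s^n-s^{-n}$
inverted for all $n\ge1$. Put
\[
z=s-s^{-1},\qquad q=s^2,\qquad [n]=\frac{s^n-s^{-n}}{z},\qquad
\de=\frac{v^{-1}-v}{z}.
\]
The \emph{skein} of a surface is the $\La$-module spanned by isotopy
classes of framed oriented tangles in the thickened surface, drawn with
blackboard framing, subject to the following rules. A positive crossing
minus a negative crossing is $z$ times their smoothing. A positive or
negative curl may be removed at the cost of a factor $v^{-1}$ or $v$
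respectively, and a trivial circle at the cost of $\de$. The empty diagram
is allowed.

The \emph{mirror map} $X\mapsto\overline{X}$ of a skein switches all
crossings and inverts $s$ and $v$.

\subsection{The Hecke algebras}

Let $\CH_n$ be the skein of a rectangle with $n$ inputs at the bottom and
$n$ outputs at the top. In a product the left factor is drawn on top, and
$\CH_n$ maps to $\CH_{n+1}$ by adding a string on the right. The positive
elementary braids satisfy $\si_i^2=z\si_i+1$. Writing $\omega_\pi$ for the
positive permutation braid of $\pi\in S_n$ and $\ell(\pi)$ for its length,
define the \emph{symmetriser}
\[
E_n=\gamma_n^{-1}\sum_{\pi\in S_n}s^{\ell(\pi)}\omega_\pi,\qquad
\gamma_n=\sum_{\pi\in S_n}q^{\ell(\pi)}=\prod_{j=1}^n s^{j-1}[j].
\]

\begin{lemma}\label{sym}
We have $\si_iE_n=E_n\si_i=sE_n$, $\overline{E_n}=E_n$, and
\begin{equation}\label{coset}
s^n[n+1]E_{n+1}=E_n\sum_{j=0}^n s^j\,\si_n\si_{n-1}\cdots\si_{n-j+1}.
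\end{equation}
\end{lemma}

\begin{proof}
Pairing permutations which differ by the $i$th simple transposition shows
that $E_n$ has $1+s\si_i$ as a factor on either side, and
$\si_i(1+s\si_i)=s(1+s\si_i)$. This gives the first claim. Its mirror image
shows that $\overline{E_n}$ also absorbs $\si_i$ as $s$, so
$E_n\overline{E_n}=\overline{E_n}=\overline{E_n}E_n$. The mirror map
exchanges the two outer terms, and hence fixes the middle one. Finally,
each positive permutation braid on $n+1$ strings is uniquely
$\omega_\pi\si_n\cdots\si_{n-j+1}$ with $\pi\in S_n$ and $0\le j\le n$,
which gives (\ref{coset}).
\end{proof}

\subsection{The annulus, with and without an arc}

Draw the annulus as a square with top and bottom identified. Its skein
$\CC$ is a commutative algebra, in which diagrams are multiplied by placing
them side by side. To form $\phb(X)$, add to $X$ an untwisted loop which
passes from left to right under $X$ and returns over $X$. Reversing this
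loop gives $\ph(X)$. These are the \emph{meridian maps}.

Let $\CA$ be the skein of the annulus with an input on the left edge and an
output opposite it on the right edge, multiplied in the same way. Its
identity is the horizontal arc. The crossingless arc $a$ which winds once
upwards round the annulus is invertible. Placing $X\in\CC$ under or over
the horizontal arc gives elements $l(X)$ and $r(X)$ respectively, and
$l,r:\CC\to\CA$ are algebra homomorphisms. Their images are central, since
closed curves in the lowest or highest layer slide freely from side to
side. Thus $a^{\pm1}$, $l(\CC)$ and $r(\CC)$ generate a commutative
subalgebra, and our calculations will take place there.

Joining the output back to the input by a horizontal arc above everything
else defines a linear map $\diamond:\CA\to\CC$. Directly from the
definitions,
\begin{equation}\label{close}
\diamond(l(X))=\de X,\qquad \diamond(r(X))=\phb(X),\qquad
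\diamond(Z\,l(X))=\diamond(Z)\,X
\end{equation}
for $X\in\CC$ and $Z\in\CA$.

\subsection{Symmetries}

The mirror map fixes $a$, exchanges $l$ with $r$, and exchanges $\ph$ with
$\phb$. Turning the thickened square over about its horizontal axis gives a
$\La$-linear involution $*$ of the algebras $\CC$ and $\CA$. It satisfies
\[
a^*=a^{-1},\qquad l(X)^*=r(X^*),\qquad \ph(X)^*=\phb(X^*).
\]

\subsection{The elements $h_n$}

Let $h_n\in\CC$ be the closure of $E_n$, obtained by identifying the top
and bottom of the rectangle. Set $h_0=1$, and $h_n=0$ for $n<0$. By lemma
\ref{sym} the mirror map fixes $h_n$ and $h_n^*$. The arguments for the
next three statements are essentially those of \cite{Murphy}.

\begin{lemma}\label{row}
We have
\[
\phb(h_n)=(\de-sv+sv\,q^{-n})\,h_n,\qquad
q\,\phb(h_n^*)=(\de-sv+sv^{-1}q^{n})\,h_n^*.
\]
\end{lemma}

\begin{proof}
In $\phb(h_n)$ the loop passes under the $n$ strings at negative crossings.
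Switch these in turn from left to right, finishing with $\de h_n$. The
$j$th switch contributes $-z$ times a smoothed diagram. In that diagram
string $j$ has a negative curl and encircles the strings to its right, by
the braid $\si_j^{-1}\cdots\si_{n-1}^{-1}\si_{n-1}^{-1}\cdots\si_j^{-1}$.
By lemma \ref{sym} the diagram equals $vq^{j-n}h_n$. The first formula
follows, since $z\sum_{j=1}^nq^{j-n}=s(1-q^{-n})$. For the second, apply
the mirror map and $*$, multiply by $q$, and use $q\de-sv^{-1}=\de-sv$.
\end{proof}

\begin{lemma}\label{arc}
There are elements $y_n\in\CA$, with $y_{-1}=0$, such that
\[
l(h_n)=y_n-s^{-1}a\,y_{n-1},\qquad r(h_n)=y_n-sa\,y_{n-1}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Given $B\in\CH_{n+1}$, form $W_n(B)\in\CA$ as follows, adding no crossings.
Join the input of the annulus to bottom point $1$ of $B$, and top point
$n+1$ to the output. Join top points $1,\dots,n$ round the annulus to
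bottom points $2,\dots,n+1$. Put $y_n=[n+1]W_n(E_{n+1})$, so that $y_0=1$.

For $n\ge1$ apply $W_n$ to (\ref{coset}). In the term $j=n$ the arc passes
straight over the closure of $E_n$, giving $s^nl(h_n)$. For $j<n$ the braid
$\si_n\cdots\si_{n-j+1}$ avoids the first string. It therefore slides down
round the annulus and reappears on top of $E_n$ as
$\si_{n-1}\cdots\si_{n-j}$, where it is absorbed as $s^j$. This term is
thus $q^jW_n(E_n)=q^jW_{n-1}(E_n)\,a$. Summing gives
\[
s^ny_n=s^nl(h_n)+s^{n-1}y_{n-1}\,a.
\]
By induction $y_n$ lies in our commutative subalgebra, and we have the
first equation. The second is its mirror image, because
$\overline{y_n}=y_n$.
\end{proof}

Let $A_n$ be the closure of $\si_{n-1}\cdots\si_1$. Turaev's theorem
\cite[Theorem 2]{Turaev} says that $\CC$ is the polynomial algebra over
$\La$ freely generated by $A_n$ and $A_n^*$ for $n\ge1$. The following
form of it is needed only in section \ref{basis}.

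\begin{corollary}\label{poly}
The algebra $\CC$ is the polynomial algebra over $\La$ freely generated by
$h_n$ and $h_n^*$ for $n\ge1$.
\end{corollary}

\begin{proof}
Lemma \ref{arc} gives
$l(h_n)-r(h_n)=za\,y_{n-1}=z\sum_{j=1}^ns^{1-j}a^j\,l(h_{n-j})$.
The diagram $\diamond(a^j)$ is the closure of
$\si_1^{-1}\cdots\si_{j-1}^{-1}$ with a negative curl. Conjugating by the
half twist identifies it with $v\overline{A_j}$. Applying $\diamond$,
lemma \ref{row} and the mirror map, we get
$[n]h_n=\sum_{j=1}^ns^{j-n}A_jh_{n-j}$. Since $[n]$ is a unit, this
equation and its image under $*$ give an invertible triangular change of
generators.
\end{proof}

\section{Series-based calculations}

\subsection{Notation}

Put $u=s^{-1}a$ and
\begin{align*}
H^+(t)&=\sum_{n\ge0}h_nt^{-n}, & Y^+(t)&=\sum_{n\ge0}y_nt^{-n-1},\\
H^-(t)&=\sum_{n\ge0}h_n^*t^{n}, & Y^-(t)&=-u^{-1}\sum_{n\ge0}y_n^*t^{n}.
\end{align*}
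The maps $l,r,\diamond$ and $\phb$ act on series coefficient by
coefficient.

Fix $k^*,k\ge0$ and let $m=k^*+k$. Set $\ep_i=-1$ for $1\le i\le k^*$ and
$\ep_i=+1$ for $k^*<i\le m$. Take commuting variables $t_1,\dots,t_m$ and
define
\[
\De=\det\bigl(t_i^{\,j-1}\bigr)=\prod_{i<j}(t_j-t_i),\qquad
F=\prod_{i=1}^mH^{\ep_i}(t_i),\qquad G=\De F.
\]
Infinite series will be multiplied together only when they involve
different variables, so every coefficient is a finite sum. Write $T_i$ for
the substitution $t_i\mapsto qt_i$, and put $\theta=1+q+\dots+q^{m-1}$.

\subsection{Calculations}

\begin{lemma}\label{vandermonde}
We have $\sum_{i=1}^mT_i\De=\theta\De$, and
\begin{equation}\label{vdm}
\De\prod_{j}(t_j-qu)+\sum_{i}(T_i\De)\,(qt_i-u)\prod_{j\ne i}(t_j-u)
=(1+q\theta)\,\De\prod_{j}(t_j-u).
\end{equation}
\end{lemma}

\begin{proof}
In every monomial of $\De$ the exponents are $0,1,\dots,m-1$ in some order.
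This proves the first identity. The second is the same identity for
$\De\prod_j(t_j-u)$, the Vandermonde determinant in the $m+1$ variables
$u,t_1,\dots,t_m$.
\end{proof}

Three kinds of linear factor involving $u$ occur in (\ref{vdm}), and each
has a meaning in the skein.

\begin{lemma}\label{factors}
With $\kappa_+=1$ and $\kappa_-=q$ we have
\begin{align}
(t-u)\,Y^\pm(t)&=l(H^\pm(t)),\label{f1}\\
(t-qu)\,Y^\pm(t)&=\kappa_\pm\,r(H^\pm(t)),\label{f2}\\
\diamond\bigl((qt-u)\,Y^\pm(t)\bigr)
&=(q\de+sv)\,H^\pm(t)-sv^{\pm1}H^\pm(qt).\label{f3}
\end{align}
\end{lemma}

\begin{proof}
For the upper sign, (\ref{f1}) and (\ref{f2}) restate lemma \ref{arc}. For
the lower sign they restate its image under $*$, which is
\[
l(h_n^*)=y_n^*-u^{-1}y_{n-1}^*,\qquad r(h_n^*)=y_n^*-(qu)^{-1}y_{n-1}^*.
\]
Since $qt-u=(1+q)(t-u)-(t-qu)$, equations (\ref{close}) turn the left side
of (\ref{f3}) into $(1+q)\de H^\pm(t)-\kappa_\pm\phb(H^\pm(t))$. By lemma
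\ref{row},
\[
\kappa_\pm\phb(H^\pm(t))=(\de-sv)H^\pm(t)+sv^{\pm1}H^\pm(qt),
\]
and (\ref{f3}) follows.
\end{proof}

\begin{corollary}\label{key}
The series $G$ satisfies
\[
q^{k^*}\phb(G)=(\de-sv\theta)\,G+s\sum_{i=1}^mv^{\ep_i}\,T_iG.
\]
\end{corollary}

\begin{proof}
Multiply (\ref{vdm}) by $\prod_iY^{\ep_i}(t_i)$. By (\ref{f1}) and
(\ref{f2}) the result is
\[
q^{k^*}r(G)+\sum_i(T_i\De)\,(qt_i-u)Y^{\ep_i}(t_i)\;
l\Bigl(\prod_{j\ne i}H^{\ep_j}(t_j)\Bigr)=(1+q\theta)\,l(G).
\]
Apply $\diamond$, using (\ref{close}) and (\ref{f3}), to get
\[
q^{k^*}\phb(G)+\sum_i(T_i\De)\bigl((q\de+sv)F-sv^{\ep_i}T_iF\bigr)
=(1+q\theta)\,\de\,G.
\]
Now substitute $\sum_iT_i\De=\theta\De$ and $(T_i\De)(T_iF)=T_iG$.
\end{proof}

\section{Diagonalising the meridian maps}

Each $T_i$ multiplies a monomial by a scalar, so corollary \ref{key} is an
eigenvector equation for every coefficient of $G$. These coefficients are
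exactly the determinants of Hadji and Morton.

\begin{definition}
For an \emph{index vector} $\w\in\mathbf{Z}^m$, let $M_\w$ be the
$m\times m$ matrix whose $(i,j)$ entry is $h^*_{w_i-j+1}$ if $i\le k^*$ and
$h_{w_i+j-1}$ if $i>k^*$. Put $D_\w=\det M_\w$.
\end{definition}

\begin{theorem}\label{general}
For every $\w$ we have $\phb(D_\w)=c_\w D_\w$ and
$\ph(D_\w)=\overline{c_\w}\,D_\w$, where
\[
c_\w=q^{-k^*}\Bigl(\de-sv\theta+s\sum_{i=1}^mv^{\ep_i}q^{-\ep_iw_i}\Bigr).
\]
\end{theorem}

\begin{proof}
The $(i,j)$ entry of $M_\w$ is the coefficient of $t_i^{-\ep_iw_i}$ in
$t_i^{\,j-1}H^{\ep_i}(t_i)$. By linearity in the rows, $D_\w$ is the
coefficient of $\prod_it_i^{-\ep_iw_i}$ in
$\det\bigl(t_i^{\,j-1}H^{\ep_i}(t_i)\bigr)=G$. Taking this coefficient in
corollary \ref{key} gives the first equation. The second is its mirror
image.
\end{proof}

\subsection{The elements $\qlm$ and their eigenvalues}

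\begin{definition}
Let $\la$ and $\mu$ be partitions with $k$ and $k^*$ parts. Following
\cite{HM}, put $\qlm=D_\w$, where $\w$ is chosen to make the diagonal of
$M_\w$ read
\[
h^*_{\mu_{k^*}},\dots,h^*_{\mu_1},\ h_{\la_1},\dots,h_{\la_k}.
\]
Thus $w_{k^*+1-i}=\mu_i+k^*-i$ and $w_{k^*+i}=\la_i-k^*-i+1$. Put also
\[
s_{\la,\mu}=\de+z\Bigl(v^{-1}\sum_{x\in\la}q^{c(x)}
-v\sum_{x\in\mu}q^{-c(x)}\Bigr),
\]
where $c(x)=j-i$ for the cell $x$ in row $i$ and column $j$.
\end{definition}

\begin{theorem}\label{values}
We have $\ph(\qlm)=s_{\la,\mu}\qlm$ and $\phb(\qlm)=s_{\mu,\la}\qlm$.
\end{theorem}

\begin{proof}
For this index vector, theorem \ref{general} gives
\[
c_\w=\frac{v^{-1}q^{-k^*}-vq^{k}}{z}
+sv^{-1}\sum_{i=1}^{k^*}q^{\mu_i-i}+sv\sum_{i=1}^{k}q^{i-1-\la_i}.
\]
If all the $\la_i$ and $\mu_i$ are replaced by $0$, the sums are geometric
and the right side equals $\de$. Raising $\mu_i$ from $j-1$ to $j$ adds
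$zv^{-1}q^{j-i}$, and raising $\la_i$ from $j-1$ to $j$ adds $-zvq^{i-j}$.
Hence $c_\w=s_{\mu,\la}$, and so $\overline{c_\w}=s_{\la,\mu}$.
\end{proof}

\begin{example}
The case $Q_{(1),(1)}=h_1h_1^*-1$ can be checked by hand. The crossing
relation gives
\[
r(h_1h_1^*)=\bigl(l(h_1)-za\bigr)\bigl(l(h_1^*)+za^{-1}\bigr).
\]
Closing up, with $\diamond(a)=vh_1$ and $\diamond(a^{-1})=v^{-1}h_1^*$, we
find $\phb(h_1h_1^*)=(1+z^2)\de\,h_1h_1^*-z^2\de$. So $h_1h_1^*-1$ has
eigenvalue $(1+z^2)\de=s_{(1),(1)}$.
\end{example}

\subsection{The basis property}\label{basis}

\begin{theorem}
The elements $\qlm$ form a basis of $\CC$ over $\La$, and in particular are
non-zero. The scalars $s_{\la,\mu}$ are distinct and are all the
eigenvalues of either meridian map. Each eigenspace is spanned by a single
$\qlm$.
\end{theorem}

\begin{proof}
Write $h_\la=h_{\la_1}\cdots h_{\la_k}$. By corollary \ref{poly} the
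products $h_\la h_\mu^*$ are a basis of $\CC$, and we may grade $\CC$ by
giving both $h_n$ and $h_n^*$ degree $n$.

First consider $J_\la=\det(h_{\la_i-i+j})$. A permutation $\pi\ne1$ has
$\pi(i)>i$ at the first index which it moves. The subscripts
$\la_i-i+\pi(i)$ of its term therefore form a sequence lexicographically
greater than $\la$, and this remains so after sorting them into decreasing
order. Thus $J_\la$ is $h_\la$ plus an integer combination of monomials
$h_\nu$ with $|\nu|=|\la|$ and $\nu>\la$. It follows that the products
$J_\la J_\mu^*$ are a homogeneous basis of $\CC$.

In the determinant $\qlm$, the term of a permutation $\pi\in S_m$ is zero
or has degree
\[
|\la|+|\mu|+\sum_{i=1}^m\ep_i(\pi(i)-i)
=|\la|+|\mu|-2\sum_{i\le k^*}(\pi(i)-i).
\]
The last sum is non-negative, and vanishes exactly when $\pi$ preserves
$\{1,\dots,k^*\}$. These permutations contribute the product of the
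determinants of the two diagonal blocks. The lower block gives $J_\la$, and
the upper block gives $J_\mu^*$ on reversing its rows and columns. Hence
\[
\qlm=J_\la J_\mu^*+\text{terms of lower degree},
\]
and the $\qlm$ are a basis.

The coefficients of $v^{-1}$ and $v$ in $(s_{\la,\mu}-\de)/z$ record the
number of cells on each diagonal of $\la$ and of $\mu$, and these numbers
determine the partitions. So the $s_{\la,\mu}$ are distinct. Since $\La$ is
an integral domain, the remaining claims follow from theorem \ref{values}.
\end{proof}

\begin{remark}
The product $J_\la J_\mu^*$ is the leading term of Koike's expansion of
these determinants in skew Schur functions \cite{Koike}. The rest of that
expansion is not needed. The description of the spectrum in \cite{MH02},
which was an input to \cite{HM}, has been recovered here as a consequence.
\end{remark}

\end{document}
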